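# The volume preserving flat flow from Lipschitz and fractal sets: uniqueness, consistency and rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Julin and Niinikoski proved that every flat flow solution of the volume preserving mean curvature flow starting from a $C^{1,1}$ set agrees with the classical solution. We prove this for every bounded Lipschitz domain, in every dimension and with no smallness assumption. The minimizing movements converge in Hausdorff distance at the optimal rate $\sqrt h$. With any rate below $\sqrt h$, the result extends to sets that are sufficiently close to Lipschitz at each scale, including Reifenberg flat sets of infinite perimeter. For all these data we also prove that the classical solution exists and is unique. For $C^{1,1}$ data the rate is $h|\log h|$.

## 1. Introduction

We consider bounded sets in $\mathbb R^{n+1}$, $n\ge1$, moving with outer normal velocity
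$$V=\lambda(t)-H,\qquad \lambda(t)=\langle H\rangle. \tag{1}$$
Here $\langle\cdot\rangle$ is the average over the boundary, $\nu$ is the outer normal, $A$ is the second fundamental form, and $H=\operatorname{tr}A$. A *classical solution* is a smooth family of bounded open sets with smooth embedded boundaries satisfying (1). For smooth initial sets it exists for a short time and is unique [Hu, ES]. "Ball condition" always means the two-sided one.

For nonempty bounded sets put
$$d_E=\operatorname{dist}(\cdot,E)-\operatorname{dist}(\cdot,E^c),\qquad \mathcal D(E,F)=\sup|d_E-d_F|.$$
The distance $\mathcal D$ dominates the Hausdorff distances between the sets and between their boundaries. Also $|d_F|\le\mathcal D(E,F)$ on $E\triangle F$.

We use the scheme of [MSS, JN], which is based on [ATW, LS]. Given a nonempty bounded measurable set $G$ and $h,m>0$, let $G_0=G$ and let $G_k$ be any minimizer of
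$$F\mapsto P(F)+\frac1h\int_F d_{G_{k-1}}\,dx+\frac1{\sqrt h}\big||F|-m\big|. \tag{2}$$
Write $t_k=kh$. We call $G^h(t)=G_{\lfloor t/h\rfloor}$ a *discrete flow* from $G$. Unless stated otherwise, $m=|G|$. A *flat flow* is an $L^1$ limit of discrete flows along a sequence $h\to0$. The set $G$ need not have finite perimeter.

### Previous results

Julin and Niinikoski [JN] proved that a flat flow from a $C^{1,1}$ set keeps a uniform ball condition for a short time, becomes smooth, and equals the classical solution as long as the latter exists. They give no rate. To my knowledge, $C^{1,1}$ is still the weakest regularity under which consistency is known for general shapes. The closest related results are these.

* Julin [J] treats a scheme with an exact volume constraint. Kubin, La Manna and Pasqualetto [KLP] treat a planar anisotropic scheme with regular data.
* Laux [La] proves weak–strong uniqueness for distributional solutions, relative to a regular solution.
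* Arya, Jeon and Julin [AJJ] prove flatness decay and eventual regularity of flat flows for $n\le2$. They rely on [JN] for the Cauchy problem.
* Escher and Simonett [ES] solve (1) classically for $C^{1,\beta}$ data. Nonsmooth convex data are treated in [BCCN]. Kim and Kwon [KK] construct viscosity solutions for certain star-shaped Lipschitz sets, without proving smoothness or uniqueness.
* Without the volume constraint there is a comparison principle. In that setting Ecker and Huisken [EH] treat Lipschitz data and Hershkovits [He] treats Reifenberg flat data.

### New results

A *Lipschitz domain* is a nonempty bounded open set, not necessarily connected, that is locally the subgraph of a Lipschitz function.

For $L\ge1$ and $r>0$, let $\mathcal L(L,r)$ be the class of nonempty bounded smooth open sets $\Omega$ admitting a vector field $X$ on $\mathbb R^{n+1}$ with
$$|X|\le L,\qquad \operatorname{Lip}X\le L/r,\qquad X\cdot\nu\ge1\ \text{ on }\partial\Omega .$$
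This is a Lipschitz bound at scale $r$. It does not bound the curvature.

A nonempty bounded open set $E_0$ is *$(L,\delta)$-almost Lipschitz* if, for every sufficiently small $r$, there is $\Omega_r\in\mathcal L(L,r)$ with $\mathcal D(E_0,\Omega_r)\le\delta r$. By Lemma 4, this class contains all Lipschitz domains and all sufficiently flat Reifenberg domains, such as flat Koch snowflakes.

**Theorem 1.** *Assume one of the following.*

*(a) $E_0$ is a Lipschitz domain, and $\alpha=1$.*

*(b) $0<\alpha<1$, and $E_0$ is $(L,\delta)$-almost Lipschitz with $\delta\le\delta_0(n,L,\alpha)$, where $\delta_0>0$ is a suitable constant.*

*Then:*

1. *There is a unique maximal classical solution $E(t)$, $0<t<T_*$, with $\mathcal D(E(t),E_0)\to0$ as $t\to0$. It satisfies $|E(t)|=|E_0|$. For each $T<T_*$ it satisfies $|\nabla^jA|\le C_jt^{-(j+1)/2}$ on $(0,T]$, for all $j\geq0$.*
2. *Set $E(0)=E_0$. For each $T<T_*$ there are $c,C>0$ such that, whenever $\mathcal D(G,E_0)+\sqrt h\le c$, every discrete flow from $G$ satisfies*
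$$\sup_{0\le t\le T}\mathcal D\big(G^h(t),E(t)\big)\le C\big(\mathcal D(G,E_0)+\sqrt h\,\big)^\alpha. \tag{3}$$

*In particular, every flat flow from $E_0$ equals $E(t)$ on $[0,T_*)$.*

Uniqueness in part 1 requires no bound on slope or curvature as $t\to0$. The rate $\sqrt h$ in case (a) cannot be improved (Section 6). Under the hypothesis of [JN] we obtain more.

**Theorem 2.** *If $G=E_0$ is of class $C^{1,1}$, the left side of (3) is at most $Ch|\log h|$ for small $h$. If $E_0$ is smooth, it is at most $Ch$.*

### Method

Unlike [JN], we neither prove nor use curvature bounds for the discrete sets. We compare these sets with smooth barriers. The Lagrange multipliers then enter only through their time integral, a principle also used in [KK, AJJ]. The main step is to control that integral by the volume penalty. This gives a scale-invariant stability estimate, which we iterate over scales. The curvature estimate in Section 3 adapts [EH], and approximation at each scale follows the idea of [He].

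## 2. Preliminaries

### The scheme

Minimizers of (2) exist by the direct method and are almost minimizers of perimeter. We use the open representative whose boundary is the closure of the reduced boundary. We need three standard facts [MSS; JN, §3; Ma].

**(S1)** $|d_{G_{k-1}}|\le\gamma\sqrt h$ on $G_k\triangle G_{k-1}$, where $\gamma=\gamma(n)$.

**(S2)** The reduced boundary of $G_k$ is a relatively open $C^2$ part of $\partial G_k$, and on it
$$d_{G_{k-1}}=h(\lambda_k-H_{G_k}).$$
Here $|\lambda_k|\le h^{-1/2}$, and $\lambda_k=h^{-1/2}\operatorname{sign}(m-|G_k|)$ if $|G_k|\ne m$.

**(S3)** A point of $\partial G_k$ touched from one side by a ball lies in the reduced boundary. Indeed, its minimizing tangent cone has boundary in a half-space and is therefore flat.

These facts do not require $P(G_{k-1})<\infty$. For (S1), suppose $x\in G_k$ and $d_{G_{k-1}}(x)>\gamma\sqrt h$, and let $u(r)=|G_k\cap B_r(x)|$. Comparison with $G_k\setminus B_r(x)$ gives
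$$c_nu^{n/(n+1)}+(\gamma-2)h^{-1/2}u\le2u'\qquad\text{for a.e. }r<\sqrt h.$$
Hence $u(\sqrt h)\ge ce^{(\gamma-2)/4}h^{(n+1)/2}$, which is impossible for large $\gamma$. The other side is symmetric.

We often use this symmetry. Passing to complements changes the signs of $d,H,V,\lambda,\lambda_k$ and of volume differences. The inner bounds below show that no iterate is empty on the time intervals considered. Both (1) and (2) are invariant under parabolic rescaling.

### Geometry

Through Section 4, the constants $c,C$ depend only on $n$ and $L$ unless stated otherwise.

**Lemma 3.** *Let $\Omega\in\mathcal L(L,1)$ with field $X$, and let $0<s\le c$.*

*(a) If $y\notin\Omega$, then $d_\Omega(y+sX(y))\ge s/2$. If $y\in\overline\Omega$, then $d_\Omega(y-sX(y))\le-s/2$.*

*(b) If $|d_\Omega|\le s$ on $G\triangle\Omega$, then $\mathcal D(G,\Omega)\le Cs$ and $|G\triangle\Omega|\le CsP(\Omega)$.*

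*Proof.* (a) Let $y\notin\Omega$ and $|b|\le1/2$. If the segment from $y$ to $y+s(X(y)+b)$ meets $\partial\Omega$ at $z$, then
$$(X(y)+b)\cdot\nu(z)\ge\tfrac12-L|z-y|>0.$$
So the segment cannot enter $\Omega$. The second claim is symmetric.

(b) By (a), every point of $\Omega$ is within $Cs$ of $\{d_\Omega<-s\}\subset G$. Every point of $G$ is within $s$ of $\Omega$. The same holds for the complements, so $\mathcal D(G,\Omega)\le Cs$.

By (a) and the relative isoperimetric inequality, $\mathcal H^n(\partial\Omega\cap B_s(y))\ge cs^n$ for $y\in\partial\Omega$. A covering argument then gives $|\{|d_\Omega|\le s\}|\le CsP(\Omega)$. ∎

We call $E_0$ *$\delta$-Reifenberg flat* if there is $r_0>0$ with the following property. For all $x\in\partial E_0$ and $r\le r_0$, there is $\ell(y)=(y-x)\cdot e$ with $|e|=1$ such that
$$B_r(x)\cap\{\ell<-\delta r\}\subset E_0,\qquad B_r(x)\cap\{\ell>\delta r\}\subset E_0^c.$$

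**Lemma 4.** *(a) Every Lipschitz domain is a $\mathcal D$-limit of sets in one fixed class $\mathcal L(L,r_0)$.*

*(b) For small $\delta$, a bounded open $\delta$-Reifenberg flat set is $(C_n,C_n\delta)$-almost Lipschitz.*

*Proof.* Let $f$ be the mollification of $d_{E_0}$ by a radial kernel supported in $B_s$, and let $\Omega=\{f<0\}$. On $E_0\triangle\Omega$ and on $\{f=0\}$, both $|f|$ and $|d_{E_0}|$ are at most $|f-d_{E_0}|\le s$.

(a) Here constants depend on $E_0$. In a Lipschitz chart with vertical direction $e$, the cone property gives $e\cdot\nabla d_{E_0}\ge c$ a.e. near the boundary. A partition of unity gives a smooth compactly supported $X$ with $X\cdot\nabla d_{E_0}\ge2$ a.e. near $\partial E_0$.

For small $s$, we have $X\cdot\nabla f\ge1$ in a fixed neighbourhood of $\partial E_0$, and $|\nabla f|\le1$. So $\Omega$ is smooth and $X\cdot\nu\ge1$. Following $X$ shows that $|d_\Omega|\le Cs$ on $E_0\triangle\Omega$. Apply Lemma 3(b).

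(b) Take $s=r/10$. On $B_{r/3}(x)$ we have $|d_{E_0}-\ell|\le\delta r$. Hence $|f-\ell|\le\delta r$ and $|\nabla f-e|\le C_n\delta$ on $B_{r/5}(x)$. The field $X=2\nabla f$ shows that $\Omega\in\mathcal L(C_n,r)$. Moreover $|d_\Omega|\le4\delta r$ on $E_0\triangle\Omega$. Apply Lemma 3(b). ∎

## 3. Estimates for the smooth flow

Let $\Omega\in\mathcal L(L,1)$. After mollifying and doubling $X$, we may assume that $|D^jX|\le C_j$ for all $j$, and still $X\cdot\nu\ge1$ on $\partial\Omega$. Let $\Omega(t)$ be the classical solution from $\Omega$. Put
$$P(t)=P(\Omega(t)),\qquad v=X\cdot\nu,\qquad a(t)=\langle|A|^2\rangle^{1/2}.$$
Time derivatives on the boundary are taken along normal trajectories.

**Proposition 5.** *There is $\tau=\tau(n,L)\in(0,1)$ such that $\Omega(t)$ exists on $[0,\tau]$, satisfies the ball condition with radius $c\sqrt t$, and*
$$v\ge\tfrac12,\qquad cP(0)\le P(t)\le P(0),\qquad |\nabla^jA|\le C_jt^{-(j+1)/2},\qquad \int_0^\tau a^2\,dt\le C .$$

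*Proof.* We work on the maximal subinterval of $[0,1]$ on which the solution exists and $v\ge1/2$.

*The multiplier.* Let $I=\int_{\partial\Omega(t)}v=\int_{\Omega(t)}\operatorname{div}X$, so that $P/2\le I\le CP$. We have
$$(\log P)'=-\langle V^2\rangle,\qquad |(\log I)'|\le C\langle|V|\rangle\le\tfrac12\langle V^2\rangle+C.$$
Therefore
$$\int_0^t\langle V^2\rangle=\log\frac{P(0)}{P(t)}\le C+\log\frac{I(0)}{I(t)}\le C+\frac12\int_0^t\langle V^2\rangle.$$
This bounds both $\int_0^t\langle V^2\rangle$ and $P(0)/P(t)$. The surface divergence theorem gives $\lambda I=\int(Vv+\operatorname{div}_{\partial\Omega(t)}X)$. Hence $\int_0^t\lambda^2\le C$.

*The curvature.* The standard evolution equations [Hu] are
$$(\partial_t-\Delta)x=\lambda\nu,\qquad(\partial_t-\Delta)\nu=|A|^2\nu,\qquad(\partial_t-\Delta)A=|A|^2A-\lambda A^2,$$
where $A$ is viewed as an endomorphism. They give
$$(\partial_t-\Delta)v=|A|^2v+Z,\qquad |Z|\le C(1+|\lambda|+|A|), \tag{4}$$
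and $(\partial_t-\Delta)|A|\le|A|^3+|\lambda||A|^2$ where $A\ne0$.

Put $u=v-\frac14\in[\frac14,C]$ and $q=|A|/u$. At a spatial maximum of $q$,
$$\partial_tq\le q\Big(|\lambda||A|-\frac{|A|^2}{4u}+\frac{|Z|}u\Big)\le-cq^3+C(1+\lambda^2)q.$$
So $Y=(\max q)^{-2}$ satisfies $Y'\ge c-C(1+\lambda^2)Y$ almost everywhere. Since $\int\lambda^2\le C$, we get $Y\ge ct$. Thus $|A|+|\lambda|+|Z|\le Ct^{-1/2}$.

The bounds on $\nabla^jA$ follow from the usual Bernstein estimates on $[t/2,t]$, as in [EH]. Since $\lambda$ is constant in space, the only additional terms have the form $\lambda\nabla^iA*\nabla^{j-i}A$, and these have the same scaling as the others.

*Continuation.* By (4), $v\ge1-C\sqrt t\ge3/4$ for $t\le\tau$ if $\tau$ is small. In a ball $B_c(x)$ about a boundary point, lines in the direction $X(x)$ cross the boundary only outwards, and uniformly transversally. So the boundary is there a single graph with bounded slope and with second derivatives at most $Ct^{-1/2}$. This gives the ball condition. If the maximal interval ended at or before $\tau$, the sets would converge smoothly to an embedded limit with $v\geq 3/4$, and the flow would continue.

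*The integral bound.* By (4), $I'=\int(|A|^2v+Z+vHV)$. Hence
$$\tfrac12a^2P\le I'+C\big(t^{-1/2}+\lambda^2+\langle V^2\rangle\big)P.$$
Integrate in time and use $P(t)\ge cP(0)$. ∎

In particular, $\Omega(t)\in\mathcal L(L',1)$ for some $L'=L'(n,L)$. Since $|V|\le Ct^{-1/2}$,
$$\mathcal D(\Omega(t),\Omega(s))\le C\sqrt{|t-s|}. \tag{5}$$

## 4. Stability at one scale

For a classical solution $\Omega(t)$ and a discrete flow with arbitrary target volume $m$, define
$$\mathcal E(t)=\mathcal D\big(G^h(t),\Omega(t)\big)+\sqrt h+\frac{\big|m-|\Omega(t)|\big|}{P(\Omega(t))}.$$

**Proposition 6.** *There are $\tau,\varepsilon_0,C>0$, depending only on $n$ and $L$, with the following property. If $\Omega(0)\in\mathcal L(L,r)$ and $\mathcal E(0)\le\varepsilon_0r$, then*
$$\mathcal E(t)\le C\,\mathcal E(0)\qquad\text{for }0\le t\le\tau r^2.$$

We scale so that $r=1$, and write $\Omega=\Omega(0)$ and $\varepsilon=\mathcal E(0)$. All times below are at most $\tau$. By (S1), (5) and Lemma 3(b),
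$$\mathcal E(t_k)\le c\quad\Longrightarrow\quad\mathcal E(t)\le C\mathcal E(t_k)\quad\text{for }t_k\le t\le t_{k+1}. \tag{6}$$
Put
$$\Lambda_k=h\sum_{j=1}^k\lambda_j,\qquad\Gamma_k=\Lambda_k-\int_0^{t_k}\lambda\,dt,\qquad\mu_k=\varepsilon+\max_{j\le k}|\Gamma_j|.$$

After a comparison lemma, the proof has three steps. Lemma 8 bounds the error by $\mu_k$. Lemma 9 finds a time of order $\varepsilon^2$ at which $\mu_k$ is much smaller than the curvature scale $\sqrt{t_k}$. Lemma 10 propagates the error from that time by linearization.

**Lemma 7 (comparison).** *Let $1\le i\le k$. Let $S(t)$, $t_i\le t\le t_k$, be a smooth family of bounded smooth open sets with*
$$|A_S|\le Mt^{-1/2},\qquad|\nabla^lV_S|\le Mt^{-(l+1)/2}\quad(l=0,1,2). \tag{7}$$
*Put*
$$e=\int_{t_i}^{t_k}\sup|V_S+H_S-\lambda|\,dt,\qquad\rho_j^+=\operatorname{dist}(G_j,S(t_j)^c),\qquad\rho_j^-=\operatorname{dist}(G_j^c,S(t_j)).$$
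*There is $B=B(n,M)$ such that, for either sign, the condition*
$$\rho_i^\pm\ge\max_{i\le j\le k}|\Gamma_j-\Gamma_i|+e+2B\sqrt h$$
*implies*
$$\rho_k^\pm\ge\rho_i^\pm\mp(\Gamma_k-\Gamma_i)-e-B\sqrt h>0.$$

*Proof.* We treat $\rho=\rho^+$. Take $B>\gamma+2M$ and suppose that $\rho_{j-1}\ge B\sqrt h$. By (S1) and (7), $\rho_j>M\sqrt h$.

Choose $x\in\partial G_j$ and $y\in\partial S(t_j)$ with $|x-y|=\rho_j$. Then $y-x=\rho_j\nu_S(y)$. The translate $G_j+y-x$ lies in $S(t_j)$ and touches its boundary at $y$. By (S3), $x$ is a regular point, and $H_{G_j}(x)\ge H_S(y)$. By (S2),
$$d_{G_{j-1}}(x)\le h(\lambda_j-H_S(y)).$$

Follow the normal trajectory of $S$ through $y$ back to $y'\in\partial S(t_{j-1})$. Along it,
$$|\partial_t\nu_S|=|\nabla V_S|\le M/t,\qquad|\partial_tH_S|=\big|\Delta V_S+|A_S|^2V_S\big|\le C_Mt^{-3/2}.$$
In the next formulas, integrals are taken along this trajectory over $[t_{j-1},t_j]$. Since $|\int V_S|\le M\sqrt h<\rho_j$,
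$$|y'-x|\le\rho_j-\int V_S\,dt+C_Mh^2t_{j-1}^{-3/2}.$$
Also $\rho_{j-1}\le d_{G_{j-1}}(y')\le d_{G_{j-1}}(x)+|y'-x|$. Combining these inequalities gives
$$\rho_j\ge\rho_{j-1}+\int(V_S+H_S)\,dt-h\lambda_j-C_Mh^2t_{j-1}^{-3/2}.$$
The last terms sum over $j\ge2$ to at most $C_M\sqrt h$. Take $B$ larger than this constant too. Summing, and using the hypothesis, gives $\rho_j\ge B\sqrt h$. So the induction continues up to $k$ and yields the claim. ∎

**Lemma 8.** *If $\tau$ is small and $\mu_k\le c$, then $\mathcal E(t_k)\le C\mu_k$.*

*Proof.* We may assume $k\geq1$. Let $\sigma=K\mu_k$, $\Phi_\pm=\mathrm{id}\pm\sigma X$ and $S_\pm(t)=\Phi_\pm(\Omega(t))$. For small $\sigma$, the maps $\Phi_\pm$ are diffeomorphisms, and
$$V_{S_\pm}\circ\Phi_\pm=\frac V{|D\Phi_\pm^{-T}\nu|},\qquad|H_{S_\pm}\circ\Phi_\pm-H|\le C\sigma(1+|A|).$$
By Proposition 5, (7) holds with $M=M(n,L)$, and $e\le C\sigma\sqrt\tau$. Fix $\tau$ so small that $e\le\sigma/8$.

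Lemma 3(a), applied to $\Omega(h)$ and $2X$, together with (6), gives $\rho_1^\pm\ge\sigma/4-C\varepsilon$ for $S_\pm$. For large $K=K(n,L)$, Lemma 7 therefore applies with $i=1$. It gives $S_-(t_k)\subset G_k\subset S_+(t_k)$. Thus $|d_{\Omega(t_k)}|\le C\sigma$ on $G_k\triangle\Omega(t_k)$, and Lemma 3(b) concludes the proof. ∎

**Lemma 9.** *For every $\eta>0$ there is $M_\eta=M_\eta(n,L)$ with the following property. If $M_\eta\varepsilon^2\le\tau$, then some $k_0\ge1$ satisfies*
$$t_{k_0}\le M_\eta\varepsilon^2,\qquad\mu_{k_0}\le\eta\sqrt{t_{k_0}}.$$

*Proof.* Let $\beta>0$ be small. The constants $c,C,K$ below do not depend on $\beta$.

*Choice of a scale.* Hardy's inequality gives
$$\int_0^\tau\Big(\frac1{\sqrt s}\int_0^sa\,dt\Big)^2\frac{ds}s\le4\int_0^\tau a^2\,dt\le C.$$
So, if $M_\eta$ is large in terms of $\beta$, there is $s\in[\varepsilon^2/\beta^2,M_\eta\varepsilon^2]$ with $\int_0^sa\le\beta^{n+2}\sqrt s$.

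Let $\Omega'=\Omega(s)$, $p=P(\Omega')$ and $W=\Omega\triangle\Omega'$. Choose $R=c\sqrt s\le\sqrt s$ so that $\Omega'$ satisfies the ball condition with radius $2R$. Since $|\lambda|+\langle|V|\rangle\le Ca$,
$$\sqrt h\le\varepsilon\le C\beta R,\qquad\int_0^s|\lambda|\le C\beta R,\qquad|W|\le C\beta^{n+2}Rp. \tag{8}$$

*Good and bad points.* Call a point $z$ with $d_{\Omega'}(z)\ge R$ *good* if $d_\Omega(z)\ge(1-\beta)R$, and *bad* otherwise. If $z$ is bad, Lemma 3(a) gives $|B_R(z)\cap W|\ge c(\beta R)^{n+1}$. The area of $\partial\Omega'$ in any ball of radius $2R$ is at most $CR^n$. Fubini's theorem and (8) then give
$$|\{z\text{ bad}\}|\le C\beta Rp,\qquad\mathcal H^n\{y\in\partial\Omega':y+R\nu(y)\text{ is bad}\}\le C\beta p. \tag{9}$$

*Claim.* For large $K=K(n,L)$ and small $\beta$, we have $|\Lambda_k|\le K\beta R$ whenever $t_k\le\beta R^2$.

Suppose $k$ is the first index at which this fails. By symmetry, assume $\Lambda_k<-K\beta R$. Then $\lambda_k<0$, so (S2) gives
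$$|G_k|\ge m\ge|\Omega'|-C\beta Rp. \tag{10}$$
Also $|\Lambda_j|\le K\beta R+\sqrt h\le R/8$ for all $j\le k$.

Let $z$ be good, and suppose $d_{G_{j-1}}(z)\ge3R/4$. Then $d_{G_j}(z)\ge R/2$ by (S1). At a point of $\partial G_j$ nearest to $z$, (S3) applies and $H_{G_j}\ge-2n/R$. So (S2) gives
$$d_{G_{j-1}}(z)\le d_{G_j}(z)+h\lambda_j+2nh/R.$$
By induction,
$$d_{G_j}(z)\ge(1-\beta)R-\varepsilon-\Lambda_j-2nt_j/R\ge3R/4\qquad(j\le k).$$
In particular $d_{G_k}(z)\ge R+(K-C)\beta R$.

It follows that $G_k\cap\{d_{\Omega'}\ge R\}$ consists of bad points. Moreover, if $y\in\partial\Omega'$ and $y+R\nu(y)$ is good, then $G_k$ contains no point $y+\xi\nu(y)$ with $-(K-C)\beta R<\xi<R$. Normal coordinates on $\{|d_{\Omega'}|<R\}$ have Jacobian between $2^{-n}$ and $2^n$. So (9) gives
$$|G_k|-|\Omega'|\le C\beta Rp-c(K-C)\beta Rp.$$
For large $K$ this contradicts (10), which proves the claim.

*Conclusion.* Let $k_0=\lfloor\beta R^2/h\rfloor$. By (8), $t_{k_0}\ge\beta R^2/2$ for small $\beta$. The claim and (8) give
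$$\mu_{k_0}\le C\beta R\le C\sqrt\beta\sqrt{t_{k_0}}.$$
Choose $\beta$ with $C\sqrt\beta\le\eta$. ∎

**Lemma 10.** *There are $\eta_0,\theta>0$, depending only on $n$ and $L$, with the following property. If $1\le i\le l$ and*
$$\omega:=\mathcal E(t_i)\le\eta_0\sqrt{t_i},\qquad\int_{t_i}^{t_l}a^2\,dt\le\theta,$$
*then $\mathcal E(t_k)\le C\omega$ for $i\le k\le l$.*

*Proof.* *A solution of the linearized equation.* On $\partial\Omega(t)$, $t_i\le t\le t_l$, solve
$$\partial_t\psi=\Delta\psi+|A|^2\psi,\qquad\psi(\cdot,t_i)=1.$$
The constant $1$ is a subsolution. By (4), $2e^{C\sqrt t}v\geq1$ is a supersolution. Hence $1\le\psi\le C$. The Bernstein estimates give $|\nabla^j\psi|\le C_jt^{-j/2}$, and they hold up to $t_i$ because the initial value is constant. Moreover
$$\frac d{dt}\int(\psi-1)=\int\big(|A|^2\psi+(\psi-1)HV\big)\le Ca^2P.$$
Therefore
$$\langle\psi-1\rangle\le C\theta. \tag{11}$$

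*Barriers.* Let $K$ be large, and put $\sigma=K\omega$ and $\eta_0=K^{-2}$. Then $\sigma\le\sqrt{t_i}/K$ and $\sigma^2/\sqrt{t_i}\le\omega$. The constants $C$ below do not depend on $K$.

Let $S_\pm(t)$ be the set bounded by the normal graph $y\pm\sigma\psi\nu$ over $\partial\Omega(t)$. Its normal velocity is
$$V_{S_\pm}=\big((V\pm\sigma\partial_t\psi)\nu\mp\sigma\psi\nabla V\big)\cdot\nu_{S_\pm}.$$
Rescale lengths by $t^{-1/2}$. Then $\lambda,A,\psi$ and their spatial derivatives are bounded, and the graph parameter $\sigma/\sqrt t$ is small. So (7) holds with $M=M(n,L)$.

The derivative of $V_{S_\pm}+H_{S_\pm}$ with respect to $\sigma$ at $\sigma=0$ is $\pm(\partial_t-\Delta-|A|^2)\psi=0$. Taylor's formula in the rescaled variables gives
$$|V_{S_\pm}+H_{S_\pm}-\lambda|\le C\sigma^2t^{-3/2}.$$
Hence $e\le C\omega$ in Lemma 7. At time $t_i$ the barriers are parallel sets of $\Omega(t_i)$, so $\rho_i^\pm\ge\sigma-\omega$.

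*Control of the multipliers.* Put $g_k=\Gamma_k-\Gamma_i$. We claim that $|g_k|\le\sigma/2$ for $i\le k\le l$. Note first that, on $[t_i,t_l]$,
$$|\lambda|\le Ct_i^{-1/2}\le C\eta_0h^{-1/2}<h^{-1/2}.$$
Suppose the claim holds before the index $k$. Then $|g_k|\le\sigma/2+2\sqrt h$. For large $K$, Lemma 7 applies and gives
$$S_-(t_k)\subset G_k\subset S_+(t_k),\qquad\rho_k^\pm\ge\sigma\mp g_k-C\omega. \tag{12}$$
Thus a point $y+\xi\nu(y)$ of $G_k$ in the tubular neighbourhood of $\partial\Omega(t_k)$ satisfies
$$\xi\le\sigma\psi(y)-\rho_k^+\le\sigma(\psi(y)-1)+g_k+C\omega.$$
The right side has absolute value at most $C\sigma$. The Jacobian of the normal coordinates is $1+O(|\xi|/\sqrt{t_k})$. Integrating and using (11), we obtain
$$|G_k|-|\Omega|\le\big(C\theta\sigma+g_k+C\omega\big)P(t_k). \tag{13}$$

Suppose $g_k<-\sigma/2$. Then $g_k<g_{k-1}$, so $\lambda_k<h^{-1}\int_{t_{k-1}}^{t_k}\lambda<h^{-1/2}$. By (S2),
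$$|G_k|\ge m\ge|\Omega|-C\omega P(t_k).$$
With (13) this gives $\sigma/2<C\theta\sigma+C\omega$, which is false for small $\theta$ and large $K$. The case $g_k>\sigma/2$ is symmetric.

The claim follows, so (12) holds for all $k\le l$. Now apply Lemma 3(b). ∎

*Proof of Proposition 6.* Take $k_0$ from Lemma 9, with $\eta$ to be chosen. Lemma 8 gives $\mathcal E(t_k)\le C\mu_{k_0}$ for $k\le k_0$.

Divide the indices $k\ge k_0$ with $t_k\le\tau$ into consecutive maximal blocks $\{i,\dots,l\}$ with $\int_{t_i}^{t_l}a^2\le\theta$. By Proposition 5 there are at most $J=J(n,L)$ blocks. By Lemma 10 and (6), one block and the following step multiply the error by at most some $C_*=C_*(n,L)$, provided the error at the start of the block is at most $\eta_0\sqrt{t_i}$.

Choose $\eta=\eta(n,L)$ so small that $CC_*^J\eta\le\min(\eta_0,c)$. By induction, all the smallness conditions then hold, and
$$\mathcal E(t)\le CC_*^J\mu_{k_0}\le CC_*^J\eta\sqrt{M_\eta}\,\varepsilon\qquad(0\le t\le\tau).$$
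It remains to take $\varepsilon_0\le\sqrt{\tau/M_\eta}$. ∎

**Corollary 11.** *Let $U(t)$ be a classical solution on a compact interval $[0,T]$.*

*(a) The error relative to $U$ satisfies $\sup_{[0,T]}\mathcal E\le C'\mathcal E(0)$ whenever $\mathcal E(0)\le c'$. The constants depend only on $n$, an upper bound for $T$, and the radius in the ball condition for $U$. In particular, discrete flows from $U(0)$ converge to $U$ as $h\to0$.*

*(b) If $\Omega\in\mathcal L(L,r)$ and $\mathcal D(U(0),\Omega)\le cr$, then*
$$\mathcal D(U(t),\Omega(t))\le C\,\mathcal D(U(0),\Omega)\qquad\text{for }t\le\min(T,\tau r^2).$$

*Proof.* (a) Cutting off $\nabla d_{U(t)}$ shows that all the sets $U(t)$ lie in one class $\mathcal L(C_n,r')$. Apply Proposition 6 a bounded number of times, restarting at grid times.

(b) Compare a discrete flow from $U(0)$ with $\Omega(t)$, using Proposition 6. Lemma 3(b) bounds the volume term in $\mathcal E(0)$. Let $h\to0$ and use (a). ∎

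## 5. Proof of Theorem 1

We first find $T_0,\delta>0$ and, for each small $\rho$, a smooth set $\Omega_\rho$ with $\mathcal D(\Omega_\rho,E_0)\le\delta\rho$ and the following two properties. The constants are independent of $\rho$.

**(A)** The flow $\Omega_\rho(t)$ exists on $[0,T_0]$, satisfies the ball condition with radius $c\sqrt t$, and has $|\nabla^jA|\le C_jt^{-(j+1)/2}$.

**(B)** If $\mathcal D(G,E_0)+\sqrt h\le2\delta\rho$ and $m=|G|$, then the error relative to $\Omega_\rho(t)$ satisfies $\mathcal E\le C\rho^\alpha$ on $[0,T_0]$.

In case (a), these follow with $\delta=1$ from Lemma 4(a), Lemma 3(b) and Propositions 5 and 6.

### Properties (A) and (B) in case (b)

Scale so that the sets $\Omega_r\in\mathcal L(L,r)$ are given for all $r\le1$. Let $L'$ be as at the end of Section 3. Choose $\tau,\kappa,\varepsilon_0$ and $C_1\geq1$ so that Propositions 5 and 6 hold for both $L$ and $2L'$, with ball radius $\kappa\sqrt t$ and stability constant $C_1$.

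Fix an integer $N\ge2$ with $C_1\le N^{(1-\alpha)/2}$, and put
$$K=\sqrt{N/\tau},\qquad T_0=K^{-2}.$$
We may assume $\delta=\delta_0$, which we choose small in terms of these constants. Let $\tau\rho^2\le T_0$.

*Proof of (A).* Proposition 5 gives (A) for $t\le\tau\rho^2$. Suppose the flow exists up to some $t\in[\tau\rho^2/2,T_0]$, and that $\Omega_\rho(t)$ satisfies the ball condition with radius $R=\kappa\sqrt{t/2}$. We claim that
$$\Omega_\rho(t)\in\mathcal L(2L',K\sqrt t). \tag{14}$$

Let $r=K\sqrt t$. Then $\rho\le r\le1$, $t\le\tau r^2$, and $\mathcal D(\Omega_\rho,\Omega_r)\le2\delta r$. Corollary 11(b) gives
$$\mathcal D(\Omega_\rho(t),\Omega_r(t))\le\beta R,\qquad\beta=CK\delta.$$
Take $x\in\partial\Omega_\rho(t)$ and a nearest point $x'\in\partial\Omega_r(t)$, with normals $\nu$ and $\nu'$. Both sets satisfy the ball condition with radius $R$. Hence
$$d_{\Omega_\rho(t)}(x+R\nu)=R,\qquad d_{\Omega_\rho(t)}(x'-R\nu')\le-R+\beta R.$$
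Since $|x-x'|\le\beta R$, it follows that $|\nu+\nu'|\ge2-2\beta$. Thus $|\nu-\nu'|^2\le8\beta$. For small $\delta$, the field $X$ of $\Omega_r(t)\in\mathcal L(L',r)$ therefore satisfies $X(x)\cdot\nu\ge1/2$. This proves (14).

Now apply Proposition 5 starting at time $t$. It continues the flow to time $2t$. At that time it gives the derivative bounds and the ball condition with radius $\kappa\sqrt t$, which is our hypothesis with $2t$ in place of $t$. Doubling repeatedly from the times in $[\tau\rho^2/2,\tau\rho^2]$ proves (A), and also (14) on all of $[\tau\rho^2/2,T_0]$.

*Proof of (B).* By Lemma 3(b) and Proposition 6, $\mathcal E\le C\delta\rho$ on $[0,\tau\rho^2]$. Since $h\le4\delta^2\rho^2$, there is a grid time $s_0\in[\tau\rho^2/2,\tau\rho^2]$. Put $s_j=N^js_0$.

Suppose that $s_j\le T_0$ and $\mathcal E(s_j)\le C_1^jC\delta\rho$. Since $C_1\le\sqrt N$ and $\rho\le K\sqrt{s_0}$,
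$$\mathcal E(s_j)\le C\delta K\sqrt{s_j}\le\varepsilon_0K\sqrt{s_j}.$$
By (14), Proposition 6 applies from $s_j$ for a time $\tau K^2s_j=Ns_j$. So $\mathcal E\le C_1^{j+1}C\delta\rho$ on $[s_j,s_{j+1}]$. By induction,
$$\mathcal E(t)\le C\rho\,(T_0/s_0)^{(1-\alpha)/2}\le C\rho^\alpha\qquad(t\le T_0).$$

### Conclusion in both cases

*Existence.* Apply (B) with $G=\Omega_{\rho'}$, $\rho'\le\rho$, and let $h\to0$. Corollary 11(a) gives
$$\mathcal D(\Omega_{\rho'}(t),\Omega_\rho(t))\le C\rho^\alpha\qquad(0\le t\le T_0).$$
So the signed distance functions converge uniformly as $\rho\to0$. By (A), the flows converge smoothly on compact subsets of $(0,T_0]$ to a classical solution $E(t)$. It satisfies the bounds in (A), and $\mathcal D(E(t),\Omega_\rho(t))\le C\rho^\alpha$.

The bound $|V|\le Ct^{-1/2}$ gives $\mathcal D(E(t),E_0)\le C\sqrt t$. The perimeters $P(\Omega_\rho(T_0))$ are bounded. So the volume term in (B) gives
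$$\big||G|-|\Omega_\rho|\big|\le C\rho^\alpha \tag{15}$$
for every $G$ as in (B). Taking $G=E_0$ shows that $|E(t)|=|E_0|$. Extend $E$ to its maximal interval $(0,T_*)$.

*The estimate.* Choose $\rho=(\mathcal D(G,E_0)+\sqrt h)/\delta$. Then (B) and the triangle inequality give (3) on $[0,T_0]$. By (15), also $\big||G|-|E_0|\big|\le C\rho^\alpha$. Corollary 11(a), applied from a grid time in $[T_0/2,T_0]$, extends (3) to $[0,T]$. With $G=E_0$, this gives $L^1$ convergence to $E(t)$ for every $t<T_*$, and so identifies every flat flow.

*Uniqueness.* Let $U$ be any classical solution with $\mathcal D(U(s),E_0)\to0$ as $s\to0$. Apply (3) with $G=U(s)$ and let $h\to0$. Corollary 11(a) gives
$$\mathcal D(U(s+t),E(t))\le C\,\mathcal D(U(s),E_0)^\alpha$$
for small $s$ and for $t\le T$, as long as $U(s+t)$ exists. Letting $s\to0$ shows that $U=E$ on their common interval of existence. ∎

## 6. Proof of Theorem 2, and sharpness

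Let $G=E_0$ be of class $C^{1,1}$. By [JN, Theorem 1.1], a flat flow from $E_0$ satisfies the ball condition with a fixed radius for a short time. By Theorem 1, $E(t)$ therefore satisfies it with some fixed radius $r$ on $[0,T]$. Constants may now depend on $E_0$ and $T$.

Since $A$ is bounded, the Bernstein estimates give $|\nabla^jA|\le C_jt^{-j/2}$. Put $d(x,t)=d_{E(t)}(x)$. Where $|d|\le r/2$ we have $\partial_td=-V\circ\pi$, with $\pi$ the nearest point projection. Consequently, in this region,
$$|\partial_td|\le C,\qquad|\partial_td-\Delta d+\lambda|\le C|d|,\qquad|\partial_t^2d|\le C\sup\big(|\partial_tV|+|\nabla V|^2\big)\le C/t, \tag{16}$$
where $\Delta$ is now the Euclidean Laplacian. Let
$$p_k=\sup_{G_k}d(\cdot,t_k),\qquad q_k=\inf_{G_k^c}d(\cdot,t_k).$$
Both are $O(\sqrt h)$ by Theorem 1, and $p_0=q_0=0$.

The value $p_k$ is attained at a point $x\in\partial G_k$. By (S3), $x$ is a regular point and $H_{G_k}(x)\ge\Delta d(x,t_k)$. Since $G_{k-1}\subset\{d(\cdot,t_{k-1})\le p_{k-1}\}$, (S2) gives
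$$d(x,t_{k-1})-p_{k-1}\le d_{G_{k-1}}(x)\le h\big(\lambda_k-\Delta d(x,t_k)\big).$$
By (16), $d(x,t_{k-1})=p_k-h\,\partial_td(x,t_k)+O(h^2/t_k)$. For $k=1$ this uses only the first bound in (16). Together with the symmetric argument for $q_k$, we obtain
$$\begin{aligned}
p_k-p_{k-1}&\le h(\lambda_k-\lambda(t_k))+Ch|p_k|+Ch^2/t_k,\\
q_k-q_{k-1}&\ge h(\lambda_k-\lambda(t_k))-Ch|q_k|-Ch^2/t_k.
\end{aligned}\tag{17}$$

Assume inductively that $q_{k-1}\le0\le p_{k-1}$ and $p_{k-1}-q_{k-1}\le\sqrt h/2$. If $|G_k|<m$, then $\lambda_k=h^{-1/2}$, and (17) gives $q_k>0$ for small $h$. Then $G_k\supset E(t_k)$, which contradicts $|G_k|<m$. The case $|G_k|>m$ is excluded in the same way.

So $|G_k|=m$, which forces $q_k\le0\le p_k$. Subtracting the inequalities in (17) eliminates the multipliers:
$$(1-Ch)(p_k-q_k)\le p_{k-1}-q_{k-1}+Ch^2/t_k.$$
The discrete Gronwall inequality gives $p_k-q_k\le Ch|\log h|$. This closes the induction for small $h$. Lemma 3(b) and $|\partial_td|\le C$ give the stated estimate.

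If $E_0$ is smooth, then $|\partial_t^2d|\le C$. The term $h^2/t_k$ is then replaced by $h^2$, and the logarithm disappears. ∎

**Sharpness in Theorem 1(a).** Let $G=E_0$ be a cube with a vertex $z_0$, and put $b=\mathcal D(E(t),E_0)$ for small $t$. There is a point of $\partial E(t)$ within $b$ of $z_0$. At that point $E(t)$ has an interior tangent ball $B_R(z)$ with $R=c\sqrt t$. Thus
$$|z-z_0|\le R+b,\qquad -d_{E_0}(z)\ge R-b.$$
For a cube, $|z-z_0|\ge-\sqrt{n+1}\,d_{E_0}(z)$. Hence $b\ge c\sqrt t$. Since $G^h(h/2)=E_0$, the left side of (3) is at least $c\sqrt h$. This shows that the rate is optimal uniformly in time; I do not claim optimality at a fixed positive time.
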